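\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bad}{\mathsf{BAD}}
\newcommand{\cc}{\widetilde{\mathscr{C}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unst}{\mathrm{unst}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Char}{SS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
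\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Exterior powers and the kernel of Hamiltonian reduction\\ for mirabolic $\mathscr{D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bellamy and Ginzburg that, at an admissible parameter, Hamiltonian reduction annihilates exactly those mirabolic $\mathscr D$-modules on $SL_n\times\C^n$ whose characteristic variety is unstable. We join the reductions at two consecutive parameters by tensoring with the exterior powers of $\C^n$. A commutator identity shows that one of two neighbouring terms can vanish without the other only if the parameter is determined by a ratio of eigenvalue multiplicities. Both implications of the theorem follow. The argument uses no Cherednik algebras and applies to modules that are not holonomic.
\end{abstract}

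\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{}
This paper concerns the functor of Hamiltonian reduction on mirabolic $\mathscr D$-modules. The functor was introduced by Gan and Ginzburg \cite{GG}, and its values are representations of a spherical Cherednik algebra. The main theorem of Bellamy and Ginzburg \cite[\S1.3]{BG} describes its kernel in terms of Geometric Invariant Theory. We prove that theorem by a direct computation with differential operators of order one.

\subsection{}\label{setup}
We begin with notation. Let $V=\C^n$, with basis $e_i$ and coordinates $v_i$, and write $\partial_i=\partial/\partial v_i$. Put $\SL=SL(V)$, $G=GL(V)$ and $\g=\mathfrak{gl}(V)$. The matrix units are denoted $e_{il}$ and the identity matrix $\one$. The group $G$ acts on $\X=\SL\times V$ by $h(g,v)=(hgh^{-1},hv)$. Since $\X$ is affine, we work throughout with modules over the algebra $\D$ of global differential operators on $\X$.

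The action of $G$ on $\C[\X]$ has differential $\mu=\mu_{\SL}+\mu_V:\g\to\D$. Here $\mu_{\SL}(a)$ is the vector field on $\SL$ with value $ga-ag$ at $g$, and
\[
\mu_V(a)=-\sum_p (av)_p\,\partial_p .
\]
Points of $T^*\X=\SL\times\mathfrak{sl}(V)\times V\times V^*$ are written $(g,Y,v,w)$. A $\D$-module $M$ is \emph{mirabolic} if it is regular holonomic and, on its characteristic variety $\Char(M)$, the moment map $T^*\X\to\g^*$ vanishes and $Y$ is nilpotent.

\begin{defn}\label{mono}
Let $c\in\C$. A $\D$-module is \emph{$c$-monodromic} if $\mu(\g)$ acts on it locally finitely and all eigenvalues of $\mu(e_{11})$ lie in $c+\Z$.
\end{defn}

For $q=\exp(2\pi\sqrt{-1}c)$, let $\cc_q$ be the category of mirabolic modules of monodromy $q$, that is, those whose composition factors are $(G,q)$-monodromic in the sense of \cite[\S2.2]{BG}. These are precisely the $c$-monodromic mirabolic modules; see \S\ref{locfin}.

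\subsection{The functor of Hamiltonian reduction}
For a $\D$-module $M$ and $c\in\C$, set
\[
\Ham_c(M)=\{m\in M\mid \mu(a)m=c\Tr(a)m\ \text{ for all } a\in\g\}.
\]
Given a $G$-module $E$ and $\ell\in\Z$, write $E[\ell]$ for the subspace on which $G$ acts by $\det^{-\ell}$. Thus $\C[T^*\X][\ell]$ consists of the functions with $f(hx)=\det(h)^\ell f(x)$. The \emph{unstable locus} $(T^*\X)^{\unst,+}$ is the common zero set of the spaces $\C[T^*\X][\ell]$ with $\ell>0$.

Let $\bad=\{r/d\mid r,d\in\Z,\ 1\le d\le n\}$. In \cite{BG}, the parameter $c$ is called \emph{admissible} if it is not a positive element of $\bad$ and, when $n=2$, it does not lie in $\bad$ at all. The following result is proved in \S\ref{mainproof}.

\begin{thm}\label{main}
Suppose that $c\in\C$ is not a positive element of $\bad$. For every finitely generated $c$-monodromic $\D$-module $M$,
\[
\Ham_c(M)=0\quad\Longleftrightarrow\quad \Char(M)\subset (T^*\X)^{\unst,+}.
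\]
In particular, this holds whenever $c$ is admissible and $M\in\cc_q$.
\end{thm}

The last sentence is the theorem of Bellamy and Ginzburg. Their proof restricts the possible supports of simple mirabolic modules by classifying cuspidal modules on Levi subgroups. It then combines this with localization on $\mathbb P(V)$, the radial parts isomorphism, and the shift bimodules of \cite{GGS}.

There is a second route. McGerty and Nevins \cite{MN2} prove the implication $\Leftarrow$ for general reductive group actions, under an explicit condition on the parameter, using the Kirwan--Ness stratification and microlocal slices. The implication $\Rightarrow$ is then approached through their derived equivalence \cite{MN1}, which requires the reduced algebra to have finite global dimension. For Cherednik algebras of type $A$, the latter comes from the determination of the aspherical parameters \cite{BE,DG}. With $\mathfrak{sl}(V)$ in place of $\SL$, the statement belongs to the localization theory of \cite{GS,KR}; see \cite{Lo1,EKLS,Lo2} for its extensions and later proofs. None of these results is used below.

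\subsection{Consecutive parameters}
As in \cite{GGS} and \cite[\S7]{BG}, invariant theory settles the question once $c$ is replaced by $c-\ell$ with $\ell\gg0$. The difficulty is to return from $c-\ell$ to $c$. We do this with the next theorem, which makes no assumption on the module.

\begin{thm}\label{step}
Let $M$ be any $\D$-module and let $c\in\C$.
\begin{enumerate}
\item[(i)] If $\Ham_c(M)=0$ and $\Ham_{c-1}(M)\ne0$, then $c=r/d$ for some integers $1\le r\le d\le n$.
\item[(ii)] If $\Ham_c(M)\ne0$ and $\Ham_{c-1}(M)=0$, then $c=1+r/d$ for some integers $0\le r<d\le n$.
\end{enumerate}
\end{thm}

The idea is as follows. Let $M_k$ be the reduction at $c$ of $M\otimes\Lambda^kV$, so that $M_0=\Ham_c(M)$ and $M_n\cong\Ham_{c-1}(M)$. Functions of the $n$ eigenvalues of $g$, with $k$ of the eigenvalues marked, act on $M_k$. If $M_{k-1}$ or $M_{k+1}$ vanishes, then commutation with a single invariant operator is a derivation of this commutative algebra of operators. At a generic point of the support of $M_k$, the derivation gives two formulas for the velocity of an eigenvalue. Comparing them expresses $c$ through $r/d$, where $d$ is the multiplicity of that eigenvalue and $r$ is the number of its marked copies.

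We have not found this argument in the literature, but its ingredients have precedents. The operators $N_1$ and $\Xi$ of \S\ref{ops} are modelled on those that Calaque, Enriquez and Etingof \cite[\S9]{CEE} define on the invariants in a $\mathscr D$-module tensored with $V^{\otimes k}$; see also \cite[\S2]{EKLS}. The choice of exterior powers was suggested by the role of hook representations in \cite{BEG}, and a Koszul complex of the same kind appears for another purpose in \cite[\S6]{BHM}. The stability of minimal primes under derivations is due to Seidenberg \cite{Se}. The numbers in (ii) are the negatives of the roots of the $b$-function computed by Walters \cite{Wa}.

\subsection{Outline of the article}
Section \ref{sec:mir} collects two standard facts about monodromic modules, with proofs. Section \ref{sec:ext}, which is independent of it, contains the new argument and proves Theorem \ref{step}. In section \ref{sec:ham} we deduce Theorem \ref{main} and give an application to shift functors.

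\section{Monodromic modules}\label{sec:mir}

\subsection{}\label{locfin}
The only purpose of this subsection is to check that objects of $\cc_q$ satisfy Definition \ref{mono}. The argument is the usual one; compare \cite[\S2.2]{BG}.

We use two textbook facts \cite[\S\S3.4, 5.3]{HTT}. A simple holonomic module is the minimal extension of its restriction to any dense open subset of its support, and minimal extension commutes with smooth pull-back. Regular connections on a smooth connected variety are equivalent to finite dimensional representations of its fundamental group.

Let $\alpha:G\times\X\to\X$ be the action map, and let $\mathcal O_G^c$ be the rank one connection $\C[G]\cdot\det^{-c}$ on $G$. A module $M$ is \emph{$(G,q)$-monodromic}, for $q=\exp(2\pi\sqrt{-1}c)$, if $\alpha^*M\cong\mathcal O^c_G\boxtimes M$.

\begin{lem}\label{lem:locfin}
A simple mirabolic module is $(G,q)$-monodromic for some $q$. A mirabolic module belongs to $\cc_q$ if and only if it is $c$-monodromic.
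\end{lem}

\begin{proof}
Let $M$ be simple. The Lagrangian $\Char(M)$ lies in the zero fibre of the moment map. So the vector fields of the $\g$-action are tangent to it, and its components are $G$-stable. Remove from the support of $M$ its singular locus and the projections of those components of $\Char(M)$ that do not dominate it. What remains is a smooth connected $G$-stable variety $U$, and $M$ is the minimal extension of an irreducible regular connection on $U$.

The pull-back of this connection to $G\times U$ is irreducible. Since $\pi_1(G\times U)=\Z\times\pi_1(U)$, it is the external product of some $\mathcal O_G^{c}$ with a connection on $U$. Taking minimal extensions gives $\alpha^*M\cong\mathcal O_G^c\boxtimes M'$, and restricting to $\{1\}\times\X$ gives $M'\cong M$.

Now let $M$ be $(G,q)$-monodromic. The map $m\mapsto1\otimes m$ embeds $M$ in $\alpha^*M$. It intertwines $\mu(a)$ with the vector field on $G$ that generates $h\mapsto e^{-ta}h$. These vector fields act locally finitely on $\mathcal O_G^c$, and the one attached to $e_{11}$ has eigenvalues in $c+\Z$. Hence $M$ is $c$-monodromic.

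Finally, mirabolic modules have finite length. The $c$-monodromic modules are closed under subquotients and, because $U(\g)$ is noetherian, under extensions. This gives the second assertion.
\end{proof}

\begin{rem}
In \cite[\S1.2]{BG} the monodromy is first described through $\mu(\one)$, without the factor $\Tr\one=n$. The normalization above is the one used in the proof given there, and it is forced. Indeed, a mirabolic module is a direct sum of submodules indexed by the classes modulo $\Z$ of the eigenvalues of $\mu(e_{11})$. The functor $\Ham_c$ is trivially zero on every summand except the one indexed by $c+\Z$.
\end{rem}

\subsection{}
The operator $\mu(\one)$ need not act semisimply on a $c$-monodromic module. The next lemma disposes of this point.

\begin{lem}\label{lem:action}
A $c$-monodromic module $M$ carries a rational $G$-action, compatible with the $G$-action on $\D$, such that for every $\ell\in\Z$ one has $\Ham_{c-\ell}(M)=0$ if and only if $M[\ell]=0$.
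\end{lem}

\begin{proof}
Let $\nu$ be the locally nilpotent part of the operator $\mu(\one)$ on $M$. It commutes with $\D$, because $\ad\mu(\one)$ is diagonalizable on $\D$. Therefore
\[
\rho(a)=\mu(a)-\Tr(a)\,(c+\nu/n)
\]
is a locally finite representation of $\g$ in which $\one$ acts semisimply. The eigenvalues of $\rho(e_{11})$ are integers by hypothesis, and those of $\rho(e_{11}-e_{ii})$ are integers by $\mathfrak{sl}_2$-theory. So $\rho$ integrates to $G$. The action is compatible with that on $\D$, since $[\rho(a),u]=[\mu(a),u]$ for $u\in\D$.

The space $\Ham_{c-\ell}(M)$ is the kernel of $\nu$ on $M[\ell]$. A locally nilpotent operator on a nonzero space has nonzero kernel.
\end{proof}

\section{Exterior powers}\label{sec:ext}

Throughout this section $M$ is an arbitrary $\D$-module and $c\in\C$.

\subsection{}\label{ops}
On the exterior algebra $\Lambda V$, let $\psi_i$ be multiplication by $e_i$ and let $\iota_i$ be contraction with the $i$-th dual basis vector. Then $\psi_l\iota_i+\iota_i\psi_l=\delta_{il}$, and $a\in\g$ acts on $\Lambda V$ by $\lambda(a)=\sum a_{li}\psi_l\iota_i$. For $0\le k\le n$, put
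\[
M_k=\{m\in M\otimes\Lambda^kV\mid(\mu(a)+\lambda(a))\,m=c\Tr(a)\,m\ \text{ for all }a\in\g\}.
\]
Since $\lambda(a)=\Tr(a)$ on $\Lambda^nV$, we have
\begin{equation}\label{ends}
M_0=\Ham_c(M),\qquad M_n\cong\Ham_{c-1}(M).
\end{equation}

For $a\in\g$, let $L(a)$ be the left invariant vector field on $\SL$ with value $g\,(a-\frac1n\Tr(a)\one)$ at $g$. We extend $\mu_{\SL}$, $\mu_V$, $\lambda$ and $L$ linearly to matrices $A$ with entries in $\C[\SL]$, always placing the coefficients on the left. The letter $g$ also denotes the matrix of coordinate functions on $\SL$.

For $j\ge0$, consider the following elements of $\D\otimes\End\Lambda V$:
\begin{gather*}
T_j=\Tr(g^j),\qquad N_j=\lambda(g^j),\qquad \Xi=\sum_{i,l}\lambda(e_{li})\,L(e_{il}),\\
Q_j=\sum_{l}(g^jv)_l\,\psi_l,\qquad P_j=\sum_{p,i}(g^j)_{pi}\,\partial_p\,\iota_i .
\end{gather*}
All of them are $G$-invariant, so they commute with $\mu(a)+\lambda(a)$. Hence $T_j$, $N_j$ and $\Xi$ preserve $M_k$, while $Q_j$ maps $M_k$ to $M_{k+1}$ and $P_j$ maps $M_k$ to $M_{k-1}$.

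\begin{lem}\label{lem:comm}
Put $\ep=k/n$. For $s,t\ge0$ and $j\ge1$, the following identities hold on $M_k$:
\begin{align}
Q_tP_s+P_sQ_t&=(1-c)\,T_{s+t},\label{QP}\\
[\Xi,T_j]&=j\,(N_j-\ep T_j),\label{XT}\\
[\Xi,N_j]&=j\,(c-\ep)N_j+\sum_{s=1}^jQ_{j-s}P_s.\label{XN}
\end{align}
\end{lem}

\begin{proof}
Let $m\in M_k$. For every matrix $A$ with entries in $\C[\SL]$, the definition of $M_k$ gives
\begin{equation}\label{inv}
\big(\mu_{\SL}(A)+\lambda(A)\big)m=\big(c\Tr A-\mu_V(A)\big)m .
\end{equation}
The vector field $\mu_{\SL}(g^j)$ is zero, because $g^j$ commutes with $g$. Therefore, for all $j\ge0$,
\begin{equation}\label{invg}
\mu_V(g^j)\,m=(cT_j-N_j)\,m .
\end{equation}

The anticommutator of $v_u\psi_l$ and $\partial_p\iota_i$ equals $\delta_{il}\,v_u\partial_p+\delta_{up}(\delta_{il}-\psi_l\iota_i)$. Multiplying by $(g^t)_{lu}(g^s)_{pi}$ and summing, we find
\[
Q_tP_s+P_sQ_t=-\mu_V(g^{s+t})+T_{s+t}-N_{s+t}.
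\]
Together with \eqref{invg}, this proves \eqref{QP}.

Next, let $F_{il}$ be the derivative of the matrix $g^j$ along $L(e_{il})$, that is,
\[
F_{il}=\sum_{s=1}^j g^se_{il}\,g^{j-s}-\frac jn\,\delta_{il}\,g^j .
\]
We have $\Tr F_{il}=j\,\big((g^j)_{li}-\frac1n\delta_{il}T_j\big)$, and $\sum_i\lambda(e_{ii})=k$ on $\Lambda^kV$. Hence
\[
[\Xi,T_j]=\sum_{i,l}\lambda(e_{li})\Tr F_{il}=j\,(N_j-\ep T_j),
\]
which is \eqref{XT}.

For \eqref{XN}, we start from the Leibniz rule:
\[
[\Xi,N_j]=\sum_{i,l}\lambda(e_{li})\,\lambda(F_{il})+\sum_{i,l}\lambda([e_{li},g^j])\,L(e_{il}).
\]
The tensor $\sum e_{li}\otimes e_{il}$ is invariant, so the second sum equals $\sum\lambda(e_{li})\,L([g^j,e_{il}])$. The expression $gF_{il}-F_{il}\,g$ telescopes to $g\,[g^j,e_{il}]$, which says that $L([g^j,e_{il}])=\mu_{\SL}(F_{il})$. We may therefore apply \eqref{inv} with $A=F_{il}$:
\[
[\Xi,N_j]\,m=\sum_{i,l}\lambda(e_{li})\big(\lambda(F_{il})+\mu_{\SL}(F_{il})\big)m
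=\sum_{i,l}\lambda(e_{li})\big(c\Tr F_{il}-\mu_V(F_{il})\big)m .
\]
The trace terms contribute $cj\,(N_j-\ep T_j)m$, as above. For the remaining terms, note that
\[
-\mu_V(g^se_{il}\,g^{j-s})=(g^{j-s}v)_l\sum_p(g^s)_{pi}\,\partial_p
\qquad\text{and}\qquad\lambda(e_{li})=\psi_l\iota_i .
\]
It follows that
\[
-\sum_{i,l}\lambda(e_{li})\,\mu_V(F_{il})\,m=\sum_{s=1}^jQ_{j-s}P_s\,m+j\ep\,\mu_V(g^j)\,m .
\]
By \eqref{invg}, the last term is $j\ep\,(cT_j-N_j)m$. Adding the two contributions gives \eqref{XN}.
\end{proof}

\subsection{}
The operators $T_j$ and $N_j$ behave like power sums in the eigenvalues of $g$. To make this precise, fix $k$ and put
\[
R=\C[x_1,\dots,x_n]/(x_1\cdots x_n-1),\qquad R_k=R^{S_k\times S_{n-k}} .
\]
The algebra $R_k$ is generated by the elements $p_j=x_1^j+\dots+x_n^j$ and $p'_j=x_1^j+\dots+x_k^j$, for $j\ge1$.

\begin{lem}\label{lem:power}
There is an algebra homomorphism $R_k\to\End_\C M_k$ with $p_j\mapsto T_j$ and $p'_j\mapsto N_j$.
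\end{lem}

\begin{proof}
Regard $T_j$ and $N_j$ as functions $\SL\to\End\Lambda^kV$. At a diagonalizable $g$, their values are diagonal in the basis of wedge products of eigenvectors. Each joint eigenvalue is obtained by evaluating the $p_j$ and $p'_j$ on some ordering of the eigenvalues of $g$. So these values commute and satisfy every polynomial relation that holds among the $p_j$ and $p'_j$. Diagonalizable elements are dense in $\SL$, and the lemma follows.
\end{proof}

We also need the following lemma of Seidenberg.

\begin{lem}\label{lem:seid}
A derivation $\xi$ of a commutative $\C$-algebra preserves each minimal prime $\mathfrak p$.
\end{lem}

\begin{proof}
Let $b\in\mathfrak p$. It is nilpotent in the localization at $\mathfrak p$, so $ub^e=0$ for some $u\notin\mathfrak p$ and $e\ge1$. By the Leibniz rule, $0=\xi^e(ub^e)\equiv e!\,u\,\xi(b)^e$ modulo $b$. Hence $\xi(b)\in\mathfrak p$.
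\end{proof}

\subsection{}
We come to the key step.

\begin{prop}\label{prop:key}
Suppose that $M_k\ne0$.
\begin{enumerate}
\item[(i)] If $k>0$ and $M_{k-1}=0$, then $c=r/d$ with $1\le r\le d\le n$.
\item[(ii)] If $k<n$ and $M_{k+1}=0$, then $c=1+r/d$ with $0\le r<d\le n$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), every $P_s$ kills $M_k$, and \eqref{XN} becomes
\begin{equation}\label{case1}
[\Xi,N_j]=j\,(c-\ep)\,N_j .
\end{equation}
In case (ii), every $Q_t$ kills $M_k$. By \eqref{QP}, each of the $j$ terms $Q_{j-s}P_s$ in \eqref{XN} then equals $(1-c)T_j$. Subtracting \eqref{XN} from \eqref{XT} gives
\begin{equation}\label{case2}
[\Xi,\,T_j-N_j]=j\,(c-1-\ep)\,(T_j-N_j).
\end{equation}

Let $B\ne0$ be the image of $R_k$ in $\End_\C M_k$. In both cases, these identities and \eqref{XT} show that $\xi=[\Xi,-]$ maps the generators of $B$ into $B$. So $\xi$ is a derivation of $B$.

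Choose a minimal prime $\mathfrak p$ of $B$, and let $K$ be an algebraic closure of the fraction field of $B/\mathfrak p$. By Lemma \ref{lem:seid}, $\xi$ descends to $B/\mathfrak p$. It extends to $K$, because the characteristic is zero. Since $R$ is integral over $R_k$, the homomorphism $R_k\to K$ extends to $R$. We keep the notation $x_i\in K^\times$ for the images of the variables.

Let $z$ run over the distinct values among the $x_i$, and put
\[
d_z=\#\{i\le n\mid x_i=z\},\qquad r_z=\#\{i\le k\mid x_i=z\},\qquad y_z=\frac{\xi(z)}{z}+\ep .
\]
The images of $T_j$ and $N_j$ in $K$ are $\sum_z d_zz^j$ and $\sum_z r_zz^j$, and $\xi(z^j)=j(y_z-\ep)z^j$. Thus \eqref{XT} reads
\[
\sum_z(d_zy_z-r_z)\,z^j=0\qquad\text{for all }j\ge1 .
\]
The $z$ are distinct and nonzero, so the Vandermonde determinant gives $y_z=r_z/d_z$ for every $z$.

In the same way, \eqref{case1} gives $r_z(y_z-c)=0$ for every $z$. In case (i) we have $\sum_z r_z=k>0$, so some $r_z$ is positive. For this $z$ we get $c=r_z/d_z$.

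Likewise, \eqref{case2} gives $(d_z-r_z)(y_z-c+1)=0$ for every $z$. In case (ii) we have $\sum_z(d_z-r_z)=n-k>0$, so $r_z<d_z$ for some $z$. For this $z$ we get $c=1+r_z/d_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By \eqref{ends}, the hypothesis of (i) is that $M_0=0$ and $M_n\ne0$. Apply Proposition \ref{prop:key}(i) to the smallest $k$ with $M_k\ne0$. For (ii), apply Proposition \ref{prop:key}(ii) to the largest such $k$.
\end{proof}

\section{Hamiltonian reduction and stability}\label{sec:ham}

\subsection{}
The next lemma is standard invariant theory; compare \cite[Proposition 7.4]{GGS}. We use Hilbert's finiteness theorem in the following form. If a reductive group acts rationally on a finitely generated commutative algebra, and compatibly on a finitely generated module, then the invariants of the algebra form a finitely generated algebra, over which the invariants of the module are finitely generated.

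\begin{lem}\label{lem:GIT}
Let $M$ be a finitely generated $c$-monodromic $\D$-module. If $\Char(M)\subset(T^*\X)^{\unst,+}$, then $\Ham_{c-\ell}(M)=0$ for all $\ell\gg0$. Otherwise, $\Ham_{c-\ell}(M)\ne0$ for all $\ell\gg0$.
\end{lem}

\begin{proof}
Give $M$ the $G$-action of Lemma \ref{lem:action}. A finite dimensional $G$-stable generating subspace defines a $G$-stable good filtration. Then $E=\gr M$ is a finitely generated equivariant module over $O=\C[T^*\X]$, with support $\Char(M)$. By complete reducibility, $\Ham_{c-\ell}(M)=0$ if and only if $E[\ell]=0$.

Suppose that $\Char(M)$ is unstable. Apply Hilbert's theorem to $O\otimes\C[t]$ and $E\otimes\C[t]$, where $t$ has weight $\det$. It shows that $\bigoplus_{\ell\ge0}O[\ell]$ is a finitely generated algebra and that $\bigoplus_{\ell\ge0}E[\ell]$ is a finitely generated module over it. The algebra generators of positive degree vanish on the support of $E$, so they act nilpotently. Hence $E[\ell]=0$ for $\ell\gg0$.

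Suppose instead that some point $x=(g,Y,v,w)$ of $\Char(M)$ is not unstable. We claim that the subspace $V'=\C\langle g,Y\rangle v$ is all of $V$. If not, let $\gamma(t)\in G$ act as $1$ on $V'$ and as $t^{-1}$ on a complement $V''\ne0$. Then $\gamma(t)x$ has a limit as $t\to0$. For $f\in O[\ell]$ with $\ell>0$, we have $f(\gamma(t)x)=t^{-\ell\dim V''}f(x)$. This forces $f(x)=0$ for all such $f$, a contradiction.

So there are words $u_1,\dots,u_n$ in $g$ and $Y$ such that the matrix $\Phi$ with columns $u_1v,\dots,u_nv$ is invertible at $x$. View $\Phi$ as a matrix-valued function on $T^*\X$, and put $f=\det\Phi\in O[1]$. On the affine open set $U=\{f\ne0\}$, the map $\Phi:U\to G$ is equivariant for left multiplication. Hence $U\cong G\times\Phi^{-1}(\one)$, and every equivariant $\C[U]$-module is generated by its invariants.

The module $E[f^{-1}]$ is nonzero, because $x\in U$. It therefore contains a nonzero invariant, which by complete reducibility has the form $m/f^{\ell_0}$ with $m\in E[\ell_0]$. For every $\ell\ge\ell_0$, the element $f^{\ell-\ell_0}m$ of $E[\ell]$ is nonzero.
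\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
The exceptional values in Theorem \ref{step} are all positive elements of $\bad$. Since $c$ is not a positive element of $\bad$, neither is $c-\ell$ for any integer $\ell\ge0$. So the spaces
\[
\Ham_c(M),\quad\Ham_{c-1}(M),\quad\Ham_{c-2}(M),\quad\dots
\]
are either all zero or all nonzero. By Lemma \ref{lem:GIT}, they are zero exactly when $\Char(M)\subset(T^*\X)^{\unst,+}$. The assertion about $\cc_q$ follows from Lemma \ref{lem:locfin}. \qed

\begin{rem}
The corresponding question for the stability condition $\det^{-1}$ is raised in \cite[\S1.3]{BG}. The proof of Lemma \ref{lem:GIT} applies to it, with the covector $w$ in place of $v$ and with $c+\ell$ in place of $c-\ell$. The exceptional values in Theorem \ref{step} lie in $\bad\cap(0,2)$. Hence, if $c$ is not an element of $\bad$ smaller than $1$, a finitely generated $c$-monodromic module is killed by $\Ham_c$ if and only if its characteristic variety is unstable for $\det^{-1}$.
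\end{rem}

\subsection{Shift functors}
Theorem \ref{step} also shows that Hamiltonian reduction is compatible with a shift of the parameter. Let $\mathcal K_c$ be the quotient of $\D$ by the left ideal generated by the elements $\mu(a)-c\Tr(a)$, for $a\in\g$. Then $\Ham_c=\Hom_\D(\mathcal K_c,-)$. Put $\mathsf A_c=(\End_\D\mathcal K_c)^{\mathrm{op}}$, and consider the $(\mathsf A_{c-1},\mathsf A_c)$-bimodule $\mathsf B_c=\Hom_\D(\mathcal K_{c-1},\mathcal K_c)$.

\begin{cor}
Suppose that $c\notin\bad\cap(0,2)$. Then $\mathsf B_c$ is invertible, and for every $\D$-module $M$, composition gives an isomorphism
\[
\mathsf B_c\otimes_{\mathsf A_c}\Ham_c(M)\ \xrightarrow{\ \sim\ }\ \Ham_{c-1}(M).
\]
\end{cor}

\begin{proof}
Consider the category of $\D$-modules on which $\mu-c\Tr$ integrates to a rational $G$-action. It contains $\mathcal K_c$ and $\mathcal K_{c-1}$. Both are projective in it, because $G$ is reductive.

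Let $C$ be the quotient of $\mathcal K_{c-1}$ by the sum of the images of all maps from $\mathcal K_c$. Projectivity gives $\Ham_c(C)=0$, so $\Ham_{c-1}(C)=0$ by Theorem \ref{step}. Thus $C=0$, and $\mathcal K_{c-1}$ is a direct summand of a finite sum of copies of $\mathcal K_c$.

The composition map $\Hom(\mathcal K,\mathcal K_c)\otimes_{\mathsf A_c}\Hom(\mathcal K_c,M)\to\Hom(\mathcal K,M)$ is additive in $\mathcal K$ and bijective for $\mathcal K=\mathcal K_c$. It is therefore bijective for $\mathcal K=\mathcal K_{c-1}$. The same argument applies with $c$ and $c-1$ exchanged. Taking $M=\mathcal K_{c-1}$ and $M=\mathcal K_c$ in the two statements shows that $\mathsf B_c$ is invertible.
\end{proof}

This is an intrinsic form of the theorem on shift functors in \cite[\S1.3]{BG}. To restate it for Cherednik algebras one needs the identifications of $\mathsf A_c$ and $\mathsf B_c$ given in \cite{GG,GGS,BG}, which we do not reprove.

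\end{document}
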